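\documentclass{amsart}

\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\numberwithin{equation}{section}

\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cQ}{\mathcal Q}

\begin{document}
\title[Hyperbolicity of Augmented Alternating Links]
{An Exact Criterion for Hyperbolicity \\ of Augmented Alternating Links}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract} Adams proved that a prime alternating link other than a 2-braid stays hyperbolic when suitable vertical trivial components are added. We determine exactly when an augmented alternating link is hyperbolic. The diagram need not be prime or reduced, and the added link need only be symmetric under reflection in the projection sphere. Apart from closed 2-braids, every obstruction is visible on one side of the diagram. The same criterion holds in thickened surfaces and in other doubled 3-manifolds. As an application, we obtain a test for generalized augmented alternating links that can be carried out in the plane.
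\end{abstract}
\maketitle

\section{Introduction}\label{S:intro}

Thurston's hyperbolization theorem \cite{Thurston} reduces the question of whether a link is hyperbolic to a search for essential spheres, disks, annuli and tori. For alternating links, Menasco \cite{Men} showed that the search can be made in the diagram. A connected reduced alternating diagram gives a hyperbolic link unless it is visibly composite or is the standard diagram of a 2-braid.

Adams showed that hyperbolicity survives the addition of vertical components, which are trivial circles perpendicular to the projection plane. He did so first for circles around two strands \cite{Adams1} and then for circles around any number of strands \cite{Adams2}. In Theorem 2.1 of the arXiv version of \cite{Adams2}, the diagram is connected, reduced, prime and not a 2-braid. Each vertical component passes through two non-adjacent regions, no two use the same pair of regions, and their projections are disjoint arcs, each as short as possible. Adams, Capovilla-Searle, Li, Li, McErlean, Simons, Stewart and Wang \cite{ACL} extended this to $I$-bundles over closed surfaces. They ask only that the vertical components be pairwise non-isotopic and bound disjoint vertical disks, but the diagram is still prime and the two regions are still non-adjacent. All of these conditions are sufficient rather than necessary.

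In this paper, we give conditions that are necessary and sufficient. The only property of vertical components that we use is their symmetry under reflection in the projection sphere. We therefore remove them first, and consider an alternating diagram on the mirror of a doubled 3-manifold. Theorem \ref{main} says that the link complement is hyperbolic unless the diagram is a standard 2-braid, or one half of the manifold contains an evident obstruction: a sphere, torus or annulus that misses the diagram, or a disk that meets it at most twice. The diagram may be composite or have nugatory crossings, and its regions may have any topology. The added components may be knotted, may be linked with one another, and may pass through any regions, repeatedly if we wish.

In Section 3, we return to vertical components. For those given by disjoint arcs in the plane, joining different pairs of regions, the criterion becomes a check on circles in the diagram. For instance, suppose the diagram is prime and the arcs have been pulled tight in the complement of one another. Then, apart from a 2-braid with or without its axis, the link is hyperbolic exactly when each arc crosses the diagram at least twice. This can happen even when an arc joins adjacent regions. We also recover the theorem of \cite{Adams2}, and that of \cite{ACL} for thickened orientable surfaces, with no use of their proofs.

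Two other results are close to ours. Howie and Purcell \cite[Theorem 1.1]{HP} prove hyperbolicity for alternating diagrams on closed surfaces in manifolds with no symmetry, when the regions are disks and every compressing disk meets the diagram more than four times. Here the regions are punctured and disks that meet the diagram exactly four times are present, and these are the main difficulty. Adams and Chen \cite{AC} characterize the hyperbolic alternating links in a thickened surface with boundary. When that surface is an annulus, this covers the case of a single unknotted vertical component. We do not treat projection surfaces that meet a boundary component of higher genus, where they find further obstructions.

Our proof uses Menasco's polyhedral decomposition \cite{Men2}, in the general form and with the Euler characteristic count of \cite{HP}. The idea of superimposing the squares from the two sides of the diagram is due to Lackenby, and Lemma \ref{opposite} is a version of Lemma 7 of \cite{Lack}. The new step is the ordering and counting argument of Lemmas \ref{order} and \ref{squares}, which rules out essential tori made of squares.

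\section{Hyperbolicity}

All 3-manifolds are compact and orientable. We call one {\it hyperbolic} if, after its torus boundary components are removed, it has a complete hyperbolic metric of finite volume with totally geodesic boundary.

Let $H$ be a connected 3-manifold and let $\Sigma\subset\partial H$ be a compact subsurface. We assume that each component of the closure of $\partial H-\Sigma$ is either an annulus, called a {\it tube}, or a closed surface of positive genus, called an {\it outer component}. Let $Y=H_+\cup_\Sigma H_-$ be the double of $H$ along $\Sigma$. In the basic example, $H$ is the exterior of a tangle in a ball and $\Sigma$ is the punctured boundary sphere. Then $Y$ is the exterior of a link in $S^3$ that is symmetric in the projection sphere.

Let $P$ be an alternating diagram in the interior of $\Sigma$, regarded as a nonempty 4-valent graph. It determines a link $J\subset Y$, whose exterior we denote by $X$. A component with no crossings can be accommodated by turning its neighborhood in $\Sigma$ into a tube. The {\it regions} are the pieces obtained by cutting $\Sigma$ along $P$. A region is a {\it monogon} or {\it bigon} if it is a disk with one or two corners. In particular, a punctured region is neither. Monogons can be removed by Reidemeister moves.

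Orient each edge from the end where it is an overstrand to the end where it is an understrand. The edges around a region then form directed cycles. We say that $P$ is {\it coherently alternating} if each region lies either to the left of all its edges, and is then {\it white}, or to the right of all its edges, and is then {\it black}. This is the checkerboard condition of \cite{HP}. It is automatic if each region has only one cycle of edges, as happens for a connected diagram on a sphere. Components of $\Sigma$ that miss $P$ are colored white.

A {\it ring} is a component of $P$ along which all regions of one color are bigons. These bigons form a cycle, with an annular neighborhood $A_0\subset \Sigma$. We call $P$ a {\it standard 2-braid} if it is a single ring and one of the following holds: $H$ is a ball and $\Sigma=\partial H$; or $H=A_0\times I$, with $A_0=A_0\times\{0\}$, and $\Sigma$ is $\partial H$ or $A_0$. In these cases $J$ is a closed 2-braid in $S^3$, $S^2\times S^1$ or $D^2\times S^1$, and $X$ is Seifert fibered.

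\begin{thm}\label{main} Let $P$ be a coherently alternating diagram on $\Sigma$ with no monogons. Then $X$ is hyperbolic if and only if the following hold.
\begin{enumerate}
\item $H$ is irreducible, every incompressible torus in $H$ is parallel to an outer component, and every component of $\Sigma$ that misses $P$ has negative Euler characteristic.
\item If $D$ is a properly embedded disk in $H$ whose boundary misses the tubes and the crossings and meets $P$ transversely at most twice, then $\partial D$ bounds a disk in $\partial H$ containing no crossing and no tube.
\item Every incompressible annulus in $H$ whose boundary misses $P$ and the tubes is parallel to an annulus in $\partial H-P$.
\item $P$ is not a standard 2-braid.
\end{enumerate}
\end{thm}

Coherence cannot be dropped, even in $S^3$, as we show at the end of Section 3.

When (1) holds, an annulus $A'\subset\partial H-P$ as in (3) has one of three forms:
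\begin{equation}\label{forms}
\text{$A'$ lies in an outer component, lies in a region, or is a tube with two collars.}
\end{equation}
Indeed, by (1) and the incompressibility of $A'$, no component of $A'\cap\Sigma$ is a disk. So all are annuli. By (1) again, none is a whole component of $\Sigma$, so each contains a curve of $\partial A'$.

We use the following decomposition of $X$ from \cite{Men2} and \cite[Propositions 3.1 and 3.3]{HP}. Its construction takes place in a neighborhood of $P$, so it applies in our setting. Truncate $H$ at each crossing, creating a {\it vertex square}, and continue to call the two copies $H_+$ and $H_-$. Then $X$ is obtained by gluing each region of $H_+$ to the same region of $H_-$ by a map $\rho$ that slides each cycle of edges one step forward and is the identity outside a collar of those cycles. The vertex squares tile $\partial N(J)$. The two edges of $H_+$ that point into a crossing $v$ and the two edges of $H_-$ that point out of $v$ are identified to form the {\it crossing arc} at $v$. The regions of each color form a checkerboard surface in $X$.

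We begin with these surfaces.

\begin{lemma}\label{incom} Assume (2). Glue $H_+$ to $H_-$ along all regions of one color, using either $\rho$ or the identity. Then the boundary surface formed by the regions of the other color is incompressible. In particular, the frontier of a regular neighborhood of either checkerboard surface is incompressible in $X$.
\end{lemma}

\begin{proof} Take a compressing disk $D$ that meets the glued regions in as few curves and arcs as possible. By (2), a closed curve of intersection innermost on $D$ bounds a disk in its region. If there are no closed curves, an outermost arc on $D$ cuts off a disk that meets $P$ twice, so by (2) that arc is parallel into an edge. In either case, surgery along an innermost disk or outermost half-disk in the region gives a compressing disk with fewer intersections. So $D$ lies in $H_+$ or $H_-$ with boundary in one region, contradicting (2). The last statement follows because the frontier is also incompressible in the regular neighborhood, which is an $I$-bundle.
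\end{proof}

The regions cut a transverse surface $G\subset X$ into {\it pieces}, whose {\it corners} lie on the edges. We call $G$ {\it normal} if no closed curve of $G$ in a region bounds a disk there, and no arc of $G$ in a region is parallel into an edge. A {\it square} is a piece that is a disk with four corners. Its sides are alternately white and black.

\begin{lemma}\label{normal} Assume (1), (2) and (3). Then $X$ is irreducible, the outer components are incompressible in $X$, and every incompressible annulus with boundary in the outer components is boundary-parallel. Every incompressible torus is boundary-parallel or is isotopic to a normal torus made of squares.
\end{lemma}

\begin{proof} Suppose first that there is an essential sphere, or a compressing disk for an outer component. Choose one, $G$, that minimizes first its intersection with the crossing arcs and then its number of curves and arcs in the regions. Then $G$ is normal: an arc parallel into an edge would allow an isotopy across a crossing arc, and a trivial closed curve would allow a surgery. Four pieces meet at each point of $G$ on a crossing arc. So if $k(Q)$ is the number of corners of a piece $Q$,
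\begin{equation}\label{euler}
\chi(G)=\sum_Q\Big(\chi(Q)-\frac{k(Q)}4\Big).
\end{equation}
Each $k(Q)$ is even. By (1) no piece is a sphere, and by (2) and normality no piece is a disk with fewer than four corners. Thus every term is at most zero, a contradiction.

Now let $G$ be an incompressible torus, or an incompressible annulus with boundary in the outer components. Minimize the same quantities within its isotopy class. Since $X$ is irreducible, $G$ is again normal, and every term in (\ref{euler}) is zero. So each piece is a square, an annulus without corners, or a torus. A square can only be adjacent to squares, so if there is one, $G$ is a torus made of squares. If a piece is a torus, then $G$ is boundary-parallel by (1).

Otherwise every piece $Q$ is an incompressible annulus. By (3), it is parallel to an annulus $A'(Q)$ across a solid torus $V(Q)$. Any other piece in $V(Q)$ is parallel into $A'(Q)$. If some $A'(Q)$ lies in an outer component, then $G=Q$ is boundary-parallel. No $A'(Q)$ lies in a region, since an innermost such piece could be pushed across the region. By (\ref{forms}), we may therefore assume that each $A'(Q)$ is a tube with two collars.

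Choose $Q$ so that $V(Q)$ contains no other piece. Its collars $K_1$ and $K_2$ then contain no other curves of $G$. Let $Q'$ be the piece adjacent to $Q$ along the curve that bounds $K_1$. The collar of $Q'$ at this curve is also $K_1$, as otherwise the two collars would form an annular component of $\Sigma$ missing $P$. Hence $V(Q')$ contains no other piece either, and the second collar of $Q'$ is $K_2$. So $G=Q\cup Q'$, and $V(Q)\cup V(Q')$ is a collar of a doubled tube.
\end{proof}

For the next three lemmas, assume (1) and (2), and let $T$ be a normal torus made of squares. Identify both $H_+$ and $H_-$ with $H$, so that the squares of $T$ form two families $\cQ_+$ and $\cQ_-$ of disjoint disks in $H$. This is where the symmetry of $Y$ is used. Let $\cA=\partial\cQ_+$ and $\cB=\partial\cQ_-$. In each region, $\cB$ is the image of $\cA$ under $\rho$.

Move $\cQ_-$ by an isotopy of $H$ that preserves $\Sigma$ and $P$ and fixes the crossings, so that $\cA$ and $\cB$ meet transversely, away from $P$, in as few points as possible. Then use irreducibility to remove all closed curves from $\cQ_+\cap\cQ_-$. Each arc $\alpha$ of $\cA$ in a region has a {\it partner} in $\cB$, which differs from $\rho(\alpha)$ by an isotopy keeping its ends in their edges.

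A {\it lens} is a disk in $\Sigma$ that contains no crossing and is bounded by an arc of $\cA$ and an arc of $\cB$. These arcs may cross $P$. A {\it triangle} is a disk in a region bounded by an arc of $\cA$, an arc of $\cB$ and an arc in an edge.

\begin{lemma}\label{opposite} There are no lenses and no triangles. Each arc of $\cQ_+\cap\cQ_-$ joins opposite sides of both squares that contain it.
\end{lemma}

\begin{proof} By normality, the interior of an innermost lens misses $\cA\cup\cB$, and each arc of $P$ in it runs from one side to the other. An isotopy across it would reduce $|\cA\cap\cB|$. So there are no lenses.

Suppose an arc of intersection does not join opposite sides of a square $Q$. It then cuts off a disk $D\subset Q$ with at most one corner. Take the arc to be outermost, and let $Q'$ be the square of the other family that contains it. If $D$ has no corner, the arc cuts off a disk $D'\subset Q'$ with at most two corners. If $D$ has one corner, the ends of the arc have different colors, so it cuts off a disk $D'\subset Q'$ with one corner. In both cases $D\cup D'$ is an embedded disk that meets $P$ at most twice. By (2), its boundary bounds a lens, a contradiction.

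In particular, the two ends of each arc of intersection have the same color. If there is a triangle, take an innermost one, whose interior misses $\cA\cup\cB$, and push the edge across the opposite vertex. With respect to this isotopic copy of $P$, the disks are still squares and there are still no lenses, so the previous paragraph applies. But exactly one end of one arc of intersection has changed color, a contradiction.
\end{proof}

Call an arc of $\cA$ or $\cB$ in a region {\it short} if it cuts off a disk containing just one corner of the region, and {\it long} otherwise. An arc and its partner are both short or both long.

\begin{lemma}\label{order} Let $R$ be a region.
\begin{enumerate}
\item[(a)] An arc of $\cA$ or $\cB$ in $R$ is long if and only if it meets the other family.
\item[(b)] Along each directed edge of $R$, the ends of the long arcs of $\cB\cap R$ come before the ends of the long arcs of $\cA\cap R$.
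\end{enumerate}
\end{lemma}

\begin{proof} An arc that crossed a short arc would have to leave the disk it cuts off, forming a lens or a triangle. So short arcs meet nothing.

For the rest, we work in the universal cover of $R$. For a lifted edge $e$, write $e+1$ and $e-1$ for the next and the previous edge. Let $\tilde\alpha$ be a lift of a long arc $\alpha$ of $\cA$, with ends $p\in e$ and $p'\in f$. Then $f\notin\{e-1,e,e+1\}$. Call the side of $\tilde\alpha$ containing the initial part of $e$ the {\it back}, and the other side the {\it front}. By coherence, the directed boundary passes from back to front at $p$, and from front to back at $p'$. So $e+1$ lies in front and $f+1$ lies in back. A lift of the partner of $\alpha$ joins these two edges, so it meets $\tilde\alpha$. This proves (a).

Now let $\tilde\beta$ be a lift of a long arc of $\cB$ with an end $q\in e$. Since there are no lenses or triangles, the usual bigon criterion for arcs (see \cite[Section 1.2]{FM}) shows that lifts ending on a common edge are disjoint. So $\tilde\beta$ misses $\tilde\alpha$. The arc $\tilde\beta$ is the partner of a lifted long arc $\tilde\alpha'$ of $\cA$ that runs from $e-1$ to some edge $g\notin\{e-1,e\}$. The edge $e-1$ lies in back, and $\tilde\alpha'$ misses $\tilde\alpha$, so $\tilde\alpha'$ lies in back. Follow the boundary forward from the end of $\tilde\alpha'$ on $g$, through all of $g+1$. This path can leave the back only at $p$, and $p$ lies on neither $g$ nor $g+1$. Hence $g+1$ lies in back. Since $\tilde\beta$ ends on $g+1$, it lies in back, and so $q$ comes before $p$.
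\end{proof}

\begin{lemma}\label{squares} The torus $T$ is parallel to a component of $\partial N(J)$.
\end{lemma}

\begin{proof} By Lemmas \ref{opposite} and \ref{order}(a), opposite sides of a square are both long or both short. Adjacent sides are not both long, since the arcs of intersection in a square are disjoint. The tiling of $T$ lifts to the standard square grid in the plane, say with black sides vertical. In each row, the black sides are all long or all short, and the same holds for the white sides in each column. Every row meets every column, so all arcs of one color are short. The argument is the same for either color, so assume that all white arcs are short.

Let $s(v)$ be the number of points of $T$ on the crossing arc at $v$. An edge from $u$ to $v$ contains $s(v)$ points of $\cA$ and $s(u)$ points of $\cB$. Let $\kappa$ be a corner of a region $R$ at $v$, between an incoming edge $e$ and an outgoing edge $e'$. Let $m(\kappa)$ be the number of ends on $e$ of long arcs of $\cA\cap R$. Taking partners, this is also the number of ends on $e'$ of long arcs of $\cB\cap R$. Number the points of $\cA\cup\cB$ on $e$ and on $e'$ starting from $\kappa$. We claim that
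\begin{equation}\label{count}
\text{for $j\le s(v)-m(\kappa)$, the $j$th points are joined by a short arc around $\kappa$.}
\end{equation}
If $R$ is a bigon, all its arcs are short, disjoint and parallel, and this is clear. Otherwise, each of the $s(v)-m(\kappa)$ ends on $e$ of short arcs of $\cA\cap R$ belongs to an arc around exactly one of $\kappa$ and the preceding corner. The partners of the arcs around the preceding corner are the short arcs of $\cB$ around $\kappa$. So $\cA\cup\cB$ has exactly $s(v)-m(\kappa)$ short arcs around $\kappa$. They meet no other arcs, so they occupy the positions nearest $\kappa$. This proves (\ref{count}).

Consider an edge of $R$ running from a corner $\kappa_u$ at $u$ to a corner $\kappa_v$ at $v$. Of its $s(u)+s(v)$ points, the first $s(u)-m(\kappa_u)$ and the last $s(v)-m(\kappa_v)$ are ends of short arcs in $R$. By Lemma \ref{order}(b), the positions in between hold first the $m(\kappa_u)$ long ends of $\cB$ and then the $m(\kappa_v)$ long ends of $\cA$. Thus {\it a long end among the $s(v)$ points nearest a crossing $v$ belongs to $\cA$ if the edge points into $v$, and to $\cB$ if it points out of $v$.}

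Suppose some square has a long black side, and take an end of that side. At one of the two ends of its edge, say at the crossing $v$, it is the $j$th point for some $j\le s(v)$. The adjacent white corner at $v$ has $m=0$. So by (\ref{count}), the white side of the square joins our point to the $j$th point on the other edge at this corner. That point is an end of the opposite black side, which is also long. One of the two edges points into $v$ and the other points out. Hence one of these two points lies in $\cA$ and the other in $\cB$. This is impossible, as they lie on the same square.

So all arcs are short. By (\ref{count}), $\cA\cup\cB$ consists of $s(v)$ concentric circles around each crossing $v$, say $a(v)$ from $\cA$ and $b(v)$ from $\cB$. Since $H$ is irreducible, each square is parallel to the corresponding vertex square. Counting the points of $\cA$ on an edge from $u$ to $v$ gives $a(u)+a(v)=s(v)$, so $a(u)=b(v)$. As $\rho$ carries the corner at $u$ to the corner at $v$, the parallel copies of the vertex squares are glued in the same pattern as the vertex squares themselves. The lemma follows.
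\end{proof}

We use the following standard facts from \cite[Section 1.2]{Hatcher}. In an irreducible Seifert fibered manifold, a two-sided incompressible surface whose components have negative Euler characteristic is isotopic to a horizontal surface, and cuts the manifold into $I$-bundles. Also, a connected irreducible atoroidal manifold is Seifert fibered if it contains an incompressible annulus that is not boundary-parallel and has both boundary curves on tori.

\begin{lemma}\label{seifert} Assume (1), (2) and (3). If $X$ is Seifert fibered, then $P$ is a standard 2-braid.
\end{lemma}

\begin{proof} We first find a ring. For a region $R$ with $n(R)$ corners, let $\omega(R)=\chi(R)-n(R)/2$. By (1) and the absence of monogons, $\omega(R)\le0$, with equality only for bigons. The Euler characteristic of a component of the white checkerboard surface $S$ is the sum of $\omega$ over its regions. If this is zero for some component, we have a ring.

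Otherwise, by Lemmas \ref{incom} and \ref{normal}, the frontier of a neighborhood of $S$ is horizontal. The manifold $E$ obtained by cutting $X$ along $S$ is then an $I$-bundle with vertical boundary $E\cap\partial X$. Its double $DE$ along the horizontal boundary is a circle bundle. Let $R$ be a black region, and let $DR\subset DE$ be its double. Cutting $DE$ along all the doubled black regions gives two copies of the double of $H$ along its white regions, so $DR$ is incompressible by Lemma \ref{incom}. A black side of a vertex square is a spanning arc of a vertical annulus of $E$, so its double is isotopic to a fiber. Thus $DR$ has a fiber among its boundary curves, and cannot be horizontal. It follows that $\chi(DR)=2\omega(R)$ is zero. So all black regions are bigons, and again we have a ring.

Let $A_0$ be the annular neighborhood of the ring, and push its interior into $H$ to obtain an annulus $A$. If $A$ is compressible, then by (2) both curves of $\partial A_0$ bound disks with no crossings or tubes. These disks and $A_0$ form a sphere, so $H$ is a ball and $P$ is the ring. If $A$ is incompressible, then by (3) it is also parallel, on its other side, to an annulus $A'\subset\partial H-P$. So $H=A_0\times I$ and $\partial H=A_0\cup A'$, and by (\ref{forms}) there is at most one tube. In each case $P$ is a standard 2-braid.
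\end{proof}

\begin{proof}[Proof of Theorem \ref{main}] Assume (1)--(4). By Lemmas \ref{normal}, \ref{squares} and \ref{seifert}, $X$ is irreducible and atoroidal and is not Seifert fibered. Its boundary components of higher genus are outer, so they are incompressible. So are its boundary tori, as $X$ is not a solid torus.

Suppose $A$ is an incompressible annulus that is not boundary-parallel. Its boundary curves cannot both lie on tori, since $X$ is not Seifert fibered. By Lemma \ref{normal}, they cannot both lie on components of higher genus. So $A$ joins a torus $T$ to a component $F$ of higher genus. The frontier of a neighborhood of $A\cup T$ is an incompressible annulus with boundary in $F$. By Lemma \ref{normal} it is boundary-parallel, necessarily on the side away from $T$. Then $F$ is a union of two annuli, a contradiction. Hence $X$ is hyperbolic by Thurston's theorem.

Conversely, assume that $X$ is hyperbolic. Then (4) holds. We now regard $H=H_+$ as a subset of $Y$, with $J$ in a thin neighborhood of $P$. Folding retracts $Y$ onto $H$, so an incompressible surface in $H$ that misses $P$ is incompressible in $X$. Let $Z$ be the part of $X$ lying in $H_-$ or in a thin neighborhood of $\Sigma$. It is connected and contains $\partial N(J)$.

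To prove (1), let $G$ be a sphere or incompressible torus in $H$. It cuts off from $X$ a ball or a boundary collar $U$. If $U$ misses $Z$, then $U\subset H$, as required. Otherwise $U$ contains $Z$, so it is a collar of $\partial N(J)$. The mirror image of $G$ is then an incompressible torus in this collar that does not separate $G$ from $\partial N(J)$, which is impossible. Finally, a component of $\Sigma$ that misses $P$ is a non-separating surface in $X$, so it has negative Euler characteristic.

For (2) and (3), suppose the double of a surface in $H$ with boundary in $\Sigma$ cuts off a submanifold $U$ of $Y$. Then $U$ is the double of $U_+=U\cap H$ along $\Delta=U\cap\Sigma$, and $\pi_1(U_+)$ is a retract of $\pi_1(U)$.

Let $D$ be a disk as in (2). The outer components are incompressible, so we may assume $\partial D\subset\Sigma$. The double of $D$ is a sphere that meets $J$ at most twice. It therefore bounds a ball $U$ that meets $J$ in nothing or in an unknotted arc. Then $U_+$ is a ball and $\Delta$ is a disk. Suppose $\Delta$ contains a crossing. Closing up $P\cap\Delta$ gives an alternating diagram of the unknot. The determinant of an alternating diagram is the number of spanning trees of its checkerboard graph \cite{Crowell}, so there is only one spanning tree and every crossing is nugatory. Such a diagram has two monogons bounded by different edges. One of them lies in $\Delta$, contrary to hypothesis. This proves (2).

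Let $A$ be an annulus as in (3). If $\partial A$ lies in the outer components, then $A$ is boundary-parallel in $X$, across a solid torus that misses $Z$ and so lies in $H$. If just one boundary curve lies in $\Sigma$, the double of $A$ is an incompressible annulus joining different components of $\partial X$, which is impossible. So let $\partial A\subset\Sigma$. The double of $A$ is a torus that does not lie in a ball. It therefore cuts off from $X$ a solid torus or a boundary collar. Let $U$ be the corresponding side in $Y$.

Suppose it cuts off a collar of a component of $\partial N(J)$. Then $\Delta$ contains $c\ge1$ crossings, and $\chi(\Delta)\le 0$ because $\partial A$ is essential. The parts of the two checkerboard surfaces in the collar have Euler characteristics adding up to $\chi(\Delta)-c<0$. But by Lemma \ref{incom}, their frontiers are $\pi_1$-injective in the collar, whose fundamental group is abelian. This is a contradiction.

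So $U$ misses $P$, and $\pi_1(U)$ is abelian. Hence $U_+$ is a solid torus or a thickened torus. The latter would have a boundary torus made of tubes and of components of $\Sigma$ missing $P$, contrary to (1). Thus $U_+$ is a solid torus, bounded by $A$ and an annulus $A'\subset\partial H-P$. If $A$ ran $k\ge2$ times around $U_+$, then $\pi_1(U)$ would contain the non-abelian group $\langle x,y\mid x^k=y^k\rangle$. So $A$ is parallel to $A'$, which proves (3).
\end{proof}

\section{Vertical Components}

Let $F$ be a closed connected orientable surface. Let $H_0$ be a ball bounded by $F$ if $F$ is a sphere, and let $H_0=F\times[0,1]$, with $F=F\times\{0\}$, otherwise. The double $M$ of $H_0$ along $F$ is $S^3$ or a thickened surface. Let $P$ be an alternating diagram on $F$ whose regions are disks, so that it is coherent. In this section, ``region'' refers to these disks.

Let $\tau$ be any collection of disjoint properly embedded arcs in $H_0$, each joining two different regions. We call their doubles {\it vertical components}, and write $J'\subset M$ for their union with $J$. The exterior of $J'$ is the manifold $X$ of Section 2, where $H$ is the exterior of $\tau$ and $\Sigma=F\cap H$. Note that $H$ is irreducible, and that the meridians of the arcs are part of a basis of $H_1(H)$. We say that $H$ is {\it atoroidal} if every incompressible torus in it is parallel to $F\times\{1\}$.

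A {\it cable ball} is a ball in $H_0$ that meets $\partial H_0$ in two disks, each within a region, has frontier disjoint from $\tau$, and contains at least two arcs of $\tau$. There are none if no two arcs join the same pair of regions.

\begin{lemma}\label{tangle} Condition (2) holds for all disks that miss $P$. Conditions (1) and (3) hold if and only if $H$ is atoroidal and there is no cable ball.
\end{lemma}

\begin{proof} The surface $F\times\{1\}$ is incompressible. A disk with boundary in a region cuts off a ball that meets $F$ only in that region, so the ball contains no arc. This proves the first statement. Condition (1) says precisely that $H$ is atoroidal. The core of the frontier of a cable ball is homologous to a signed sum of two or more meridians, and its boundary curves lie in different regions. So by (\ref{forms}), it violates (3).

Suppose $H$ is atoroidal and there is no cable ball, and let $A$ be as in (3). If one boundary curve lies in $F\times\{1\}$, it is essential in $H_0$, so the other lies there too. Then $A$ is parallel into $F\times\{1\}$ across a solid torus that misses $F$, and hence misses $\tau$.

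Otherwise, the two boundary curves bound disks in regions, each containing an endpoint of $\tau$. If the disks are disjoint, they and $A$ bound a ball that contains exactly one arc. We then let $A'$ be the tube of that arc with two collars. If the disks are nested, we let $A'$ be the annulus between their boundaries. The part of $H_0$ bounded by $A\cup A'$ then meets $F$ in only one region, so it contains no arc. In both cases $A\cup A'$ bounds a submanifold $V\subset H$. It is $\pi_1$-injective because $A$ is incompressible, so it is a solid torus because $H$ is atoroidal. The core of $A$ is homologous to a signed sum of distinct meridians, so it is primitive in $H_1(H)$ and runs once around $V$. Thus $A$ is parallel to $A'$.
\end{proof}

We call $P$ {\it prime} if every simple closed curve that meets it transversely twice and bounds a disk in $F$ bounds a disk with no crossings. We call $J'$ {\it exceptional} if $F$ is a sphere, $P$ is a ring, and $\tau$ is either empty or the single unknotted arc whose double is a braid axis of the ring. These are the standard 2-braids that occur here.

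\begin{cor}\label{prime} Suppose $P$ is prime and has no monogons, and no arc of $\tau$ joins adjacent regions. Then $J'$ is hyperbolic if and only if $H$ is atoroidal, there is no cable ball, and $J'$ is not exceptional.
\end{cor}

\begin{proof} By Theorem \ref{main} and Lemma \ref{tangle}, it is enough to check (2) for a disk $D$ that meets $P$ twice. Its boundary bounds a disk $\Delta\subset F$ with no crossings, which lies in two adjacent regions. So the ball bounded by $D\cup\Delta$ contains no arc.
\end{proof}

Suppose that $\tau$ is obtained by pushing disjoint arcs in $F$ into $H_0$. Then $H$ is a handlebody or compression body, so it is atoroidal. The proof of Lemma \ref{tangle}, applied to one arc at a time, shows that each arc in a cable ball is a core of that ball. The corresponding vertical components are then isotopic in $M-J$. So Corollary \ref{prime} contains the theorem of \cite{Adams2} and the theorem of \cite{ACL} for thickened orientable surfaces. It also proves the statement about 2-braids that is made without proof in \cite{Adams2}.

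We now drop primeness and non-adjacency. Let $F=S^2$, and let $\tau$ be obtained from a system $\Gamma$ of disjoint arcs $\gamma_i\subset S^2$ that are transverse to $P$ and miss the crossings. Call $\Gamma$ {\it taut} if no $\gamma_i$ can be replaced by an arc with the same endpoints that misses the other arcs and meets $P$ fewer times. Such a replacement does not change $J'$, so every system can be made taut.

\begin{cor}\label{planar} Let $P$ be a connected alternating diagram on $S^2$. Let $\Gamma$ be a taut system in which each arc joins two different regions and no two arcs join the same pair. Suppose each monogon contains an endpoint of $\Gamma$. Then $J'$ is hyperbolic if and only if it is not exceptional and every simple closed curve that misses $\Gamma$ and meets $P$ transversely twice bounds a disk containing no crossing and no arc of $\Gamma$.
\end{cor}

\begin{proof} Since $H$ is a handlebody, (1) and (3) hold by Lemma \ref{tangle}. A curve that misses $\Gamma$ bounds a disk in $H$, so (2) implies the condition on curves.

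Conversely, assume that condition, and suppose some disk $D$ violates (2). Choose it so that $|\partial D\cap\Gamma|$ is minimal. By the condition and Lemma \ref{tangle}, this number is not zero. Let $E_i\subset H$ be the disjoint disks between the arcs $\gamma_i$ and their tubes. We may assume that $D$ meets them only in arcs. There are at least two outermost subdisks of $D$, so one of them meets $\partial D$ in an arc $\delta$ that crosses $P$ in $w\le1$ points. The arc $\delta$ leaves some $\gamma_i$ and returns to it on the same side, and otherwise misses $\Gamma$.

Let $\gamma'\subset\gamma_i$ be the subarc between the ends of $\delta$. By tautness, $\gamma'$ meets $P$ at most $w$ times, and by parity it does so exactly $w$ times. Pushing $\gamma'\cup\delta$ off $\gamma_i$ gives a curve that misses $\Gamma$ and meets $P$ in $2w$ points. By the condition, or by Lemma \ref{tangle} if $w=0$, it bounds a disk with no crossing and no arc. So an isotopy of $\Sigma$ that preserves $P$ sweeps $\delta$ across $\gamma'$. This reduces $|\partial D\cap\Gamma|$, a contradiction.
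\end{proof}

When $P$ is prime, the condition on curves just says that each arc meets $P$ at least twice. Indeed, an arc that meets $P$ once is encircled by a curve that violates the condition. In the other direction, the disk without crossings bounded by such a curve lies in two adjacent regions. So it contains at most one arc, and by tautness that arc meets $P$ once.

For example, let $P$ be prime and let $R$ be a region with at least three edges. Let $\gamma_2$ cut across one corner of $R$, meeting $P$ twice. Start $\gamma_1$ in the corner that has been cut off, and run it by a shortest path missing $\gamma_2$ to the region across a third edge of $R$. Then $\gamma_1$ joins adjacent regions but meets $P$ at least three times, and $J'$ is hyperbolic.

Similarly, let $P$ be an alternating connected sum of two prime diagrams without monogons. Let one arc join two regions that lie entirely on opposite sides of the summing circle. Then $J'$ is hyperbolic, and it remains so when any further disjoint arcs are added between new pairs of non-adjacent regions.

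We finish by showing that Theorem \ref{main} fails without coherence. In the ball $D^2\times I$, let $\tau$ consist of two straight arcs from top to bottom. Let $P$ consist of a figure-eight curve on the top, with an endpoint of $\tau$ in each lobe, and the same curve on the bottom.

Conditions (1) and (4) are clear. The only compressing disk for $\Sigma$ separates the two arcs, and it meets each curve at least twice. Also, a disk in $\Sigma$ whose boundary meets $P$ at most twice contains no crossing, since it would then contain the boundary of a lobe. This gives (2). The essential curves in the regions of $\Sigma$ represent $\mu_1$, $\mu_2$ and $\mu_1+\mu_2$, where the $\mu_i$ are the meridians. So the boundary of an annulus as in (3) also bounds an annulus in $\partial H-P$, and (3) follows as in Lemma \ref{tangle}. Hence the link is hyperbolic when the two crossings are chosen coherently.

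Now change one crossing, so that the two components of $J$ are mirror images in the sphere $\Omega$ obtained by doubling $D^2\times\{1/2\}$. Pushing its overstrand up and its understrand down shows that each component is parallel to a curve on $\Omega$, in the complement of the vertical components. By symmetry, we obtain the same curve from both sides. The two components therefore cobound an essential annulus, and the link is not hyperbolic.

\begin{thebibliography}{99}

\bibitem{Adams1} C. Adams, \emph{Augmented alternating link complements are hyperbolic}, in Low-dimensional topology and Kleinian groups, London Math. Soc. Lecture Note Ser. 112, Cambridge Univ. Press, 1986, 115--130.

\bibitem{Adams2} C. Adams, \emph{Generalized augmented alternating links and hyperbolic volumes}, Algebr. Geom. Topol. 17 (2017), 3375--3397; arXiv:1506.03026.

\bibitem{ACL} C. Adams, M. Capovilla-Searle, D. Li, Q. Li, J. McErlean, A. Simons, N. Stewart and X. Wang, \emph{Generalized augmented cellular alternating links in thickened surfaces are hyperbolic}, arXiv:2107.05406.

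\bibitem{AC} C. Adams and J. Chen, \emph{Hyperbolicity of alternating links in thickened surfaces with boundary}, arXiv:2309.04999.

\bibitem{Crowell} R. Crowell, \emph{Nonalternating links}, Illinois J. Math. 3 (1959), 101--120.

\bibitem{FM} B. Farb and D. Margalit, \emph{A primer on mapping class groups}, Princeton Univ. Press, 2012.

\bibitem{Hatcher} A. Hatcher, \emph{Notes on basic 3-manifold topology}, available from the author's web page.

\bibitem{HP} J. Howie and J. Purcell, \emph{Geometry of alternating links on surfaces}, Trans. Amer. Math. Soc. 373 (2020), 2349--2397; arXiv:1712.01373.

\bibitem{Lack} M. Lackenby, \emph{The volume of hyperbolic alternating link complements}, with an appendix by I. Agol and D. Thurston, Proc. London Math. Soc. 88 (2004), 204--224; arXiv:math/0012185.

\bibitem{Men2} W. Menasco, \emph{Polyhedra representation of link complements}, in Low-dimensional topology, Contemp. Math. 20, Amer. Math. Soc., 1983, 305--325.

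\bibitem{Men} W. Menasco, \emph{Closed incompressible surfaces in alternating knot and link complements}, Topology 23 (1984), 37--44.

\bibitem{Thurston} W. Thurston, \emph{Three dimensional manifolds, Kleinian groups and hyperbolic geometry}, Bull. Amer. Math. Soc. 6 (1982), 357--381.

\end{thebibliography}

\end{document}
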